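\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.02in]{geometry}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!60!black,citecolor=blue!60!black,urlcolor=blue!60!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[The Optimal Power Mean in the Noncommutative AM--GM Inequality]{The Optimal Power Mean in the Noncommutative Arithmetic--Geometric Mean Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

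\begin{document}

\begin{abstract}
We determine all exponents $r>0$ for which
\[
\Bigl\|\frac1{m!}\sum_{\sigma\in\mathfrak S_m}A_{\sigma(1)}\cdots A_{\sigma(m)}\Bigr\|_{\op}
\le\Bigl\|\frac{|A_1|^r+\dots+|A_m|^r}{m}\Bigr\|_{\op}^{m/r}
\]
holds for any number of matrices of any size. For positive semidefinite matrices, the case $r=1$ was conjectured by Recht and R\'e and is known to be false. We prove that the inequality holds if and only if $r\ge r_*$, where $r_*\in(\frac32,\frac53)$ is the unique root of an explicit integral equation. For Hermitian matrices, it holds if and only if $r\ge2$. In both cases, it fails below the critical exponent by a factor exponential in $m$. A single scalar differential equation yields both the proof of the inequality and the counterexamples. For $r=2$, we also treat partial products and the Frobenius norm.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

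Throughout, $M_n(\C)$ is the algebra of complex matrices of order $n$, $\|\cdot\|_{\op}$ is its operator norm, $\|\cdot\|_{\mathrm F}$ is its Frobenius norm, and $|A|:=(A^*A)^{1/2}$. For positive semidefinite $A,B$ and $0<t<1$, Bourin~\cite{Bou09} proposed the crossed-Heinz inequality
\begin{equation}\label{eq:bourin}
\bigl|\!\bigl|\!\bigl|A^tB^{1-t}+B^tA^{1-t}\bigr|\!\bigr|\!\bigr|\le\bigl|\!\bigl|\!\bigl|A+B\bigr|\!\bigr|\!\bigr|
\end{equation}
for unitarily invariant norms. At $t=\frac12$ it follows from the arithmetic--geometric mean inequality of Bhatia and Kittaneh~\cite{BK90}. Kittaneh and Ricard~\cite{KR25} proved~\eqref{eq:bourin} for $\frac14\le t\le\frac34$, and Sababheh and Bourin~\cite{SB26} proved it for $n=2$. Tian and Xu obtained it first in the operator and Frobenius norms~\cite{TX26a} and then in general~\cite{TX26b}.

This settles the comparison of a symmetrized product of two matrices with their mean, and it raises the same question for more matrices. With unequal exponents, the analogue of~\eqref{eq:bourin} already fails for three matrices (Remark~\ref{rem:unequal}). We therefore give all factors the same exponent. Define
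\[
\Sym(A_1,\dots,A_m):=\frac1{m!}\sum_{\sigma\in\mathfrak S_m}A_{\sigma(1)}\cdots A_{\sigma(m)} .
\]
The problem is to find the exponents $r>0$ for which
\begin{equation}\label{eq:main}
\|\Sym(A_1,\dots,A_m)\|_{\op}\le\Bigl\|\frac1m\sum_{i=1}^m|A_i|^r\Bigr\|_{\op}^{m/r}.
\end{equation}
By Jensen's inequality for spectral measures, the right-hand side is nondecreasing in $r$, so a smaller exponent gives a stronger statement. For scalars, every $r>0$ is admissible.

Recht and R\'e~\cite{RR12}, motivated by sampling without replacement in optimization, conjectured~\eqref{eq:main} with $r=1$ for positive semidefinite matrices. This is true for $m=2$~\cite{BK00} and for $m=3$~\cite{Zha18}. Using semidefinite programming, Lai and Lim~\cite{LL20} checked it for $m=4$ and disproved it for $m=5$, and De~Sa~\cite{DS20} gave explicit counterexamples. For general $m$, Albar, Junge, and Zhao~\cite{AJZ17} proved the case $r=1$ with an additional factor $m^m$, and Peng~\cite[Lemma~7]{Pen26} obtained the constant $1$ for matrices within $1/(4m^2)$ of the identity.

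We show that the constant $1$ is restored for all $m$ by a fixed power mean, and we find the least such mean. For $1<r\le2$ and $a\in\R$, put
\begin{equation}\label{eq:bc}
b=b(a):=a-1,\qquad c=c(a):=\frac{|a|^r-1}{r}.
\end{equation}
Strict convexity gives $c>b$ for $a\ne1$. For such $a$, define
\begin{equation}\label{eq:q}
q_{r,a}(z):=\frac{c^2z^2}{c-b}-b-c=\frac{b^2-(1-z^2)c^2}{c-b}.
\end{equation}
The letter $J$ always stands for $\R_+:=[0,\infty)$ or $\R$, and we set
\begin{equation}\label{eq:T}
N_{r,J}(z):=\sup_{a\in J\setminus\{1\}}q_{r,a}(z),\qquad T_J(r):=\int_{-1}^1\frac{dz}{N_{r,J}(z)}.
\end{equation}

\begin{theorem}\label{thm:positive}
The equation $T_{\R_+}(r)=1$ has a unique solution $r_*\in(1,2]$, and $\frac32<r_*<\frac53$.
\begin{enumerate}
\item[(i)] If $r\ge r_*$, then~\eqref{eq:main} holds for all $m,n\ge1$ and all positive semidefinite $A_1,\dots,A_m\in M_n(\C)$.
\item[(ii)] If $0<r<r_*$, there is $\theta>1$ such that, for every sufficiently large $m$, some real positive semidefinite matrices $A_1,\dots,A_m$ satisfy
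\begin{equation}\label{eq:failure}
\|\Sym(A_1,\dots,A_m)\|_{\op}>\theta^m\Bigl\|\frac1m\sum_{i=1}^m|A_i|^r\Bigr\|_{\op}^{m/r}.
\end{equation}
\end{enumerate}
\end{theorem}

Equivalently, for $t>0$, the inequality
\[
\|\Sym(A_1^t,\dots,A_m^t)\|_{\op}\le\Bigl\|\frac{A_1+\dots+A_m}{m}\Bigr\|_{\op}^{mt}
\]
holds for all finite families of positive semidefinite matrices exactly when $t\le1/r_*$. Thus it is true for $t=\frac35$ and false for $t=\frac23$. A rough numerical quadrature, which is not used below, gives $r_*\approx1.58$.

Without positivity, the optimal mean is the quadratic one.

\begin{theorem}\label{thm:hermitian}
If $r\ge2$, then~\eqref{eq:main} holds for all $m,n\ge1$ and all Hermitian $A_1,\dots,A_m\in M_n(\C)$. If $0<r<2$, there is $\theta>1$ such that, for every sufficiently large $m$, some real symmetric matrices satisfy~\eqref{eq:failure}.
\end{theorem}

For the quadratic mean we can say more. For $1\le d\le m$, let $\Sym_d(A_1,\dots,A_m)$ be the average of $A_{i_1}\cdots A_{i_d}$ over all $d$-tuples of distinct indices.

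\begin{theorem}\label{thm:quadratic}
Let $A_1,\dots,A_m\in M_n(\C)$ be Hermitian, and let $S:=\frac1m\sum_{i=1}^mA_i^2$. Then
\begin{align}
\|\Sym_d(A_1,\dots,A_m)\|_{\op}&\le\|S\|_{\op}^{d/2}\qquad(1\le d\le m),\label{eq:maclaurin}\\
\|\Sym(A_1,\dots,A_m)\|_{\mathrm F}&\le\|S^{m/2}\|_{\mathrm F}.\label{eq:frobenius}
\end{align}
\end{theorem}

Equality holds in~\eqref{eq:main}, \eqref{eq:maclaurin}, and~\eqref{eq:frobenius} when all the $A_i$ coincide. We leave open whether, for positive semidefinite matrices, the quadratic mean in Theorem~\ref{thm:quadratic} can be replaced by the power mean of order $r_*$.

Sections~\ref{sec:lyapunov} and~\ref{sec:counter} show that~\eqref{eq:main} holds for all Hermitian matrices with spectra in $J$ if and only if $T_J(r)\ge1$. Section~\ref{sec:critical} solves this scalar condition, and Section~\ref{sec:quadratic} proves Theorem~\ref{thm:quadratic}. The link between quadratic Lyapunov functions, Riccati equations, and extremal trajectories is a classical idea of linear-quadratic control; see~\cite{Wil71}. The block matrices in Section~\ref{sec:counter} are a variant of Feynman's clock construction~\cite{Fey86}.

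\section{Lyapunov Estimate for the Operator Norm}\label{sec:lyapunov}

Inequalities between Hermitian matrices refer to the Loewner order. We will realize the symmetrized product as a corner of a matrix exponential, and then find a time-dependent inner product in which this exponential does not increase lengths.

We first record two properties of~\eqref{eq:T}. Taking $a=0$ gives
\begin{equation}\label{eq:q0}
N_{r,J}(z)\ge q_{r,0}(z)=\frac{z^2}{r(r-1)}+1+\frac1r>1 .
\end{equation}
Next, $N_{r,J}(z)$ is finite and continuous for $(r,z)\in(1,2]\times(-1,1)$. Indeed, by Taylor's formula, $q_{r,a}(z)$ becomes jointly continuous in $(r,a,z)$ if we set $q_{r,1}(z):=2z^2/(r-1)$. Since $c/|b|\to\infty$ as $|a|\to\infty$, the last expression in~\eqref{eq:q} is negative for large $|a|$, locally uniformly in $(r,z)$. Hence the supremum in~\eqref{eq:T} is locally a maximum over a fixed compact set.

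Let $e_1,e_2$ be the standard basis of $\C^2$, and put
\[
X:=\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.
\]
Write $X_i$ for $X$ acting on the $i$th factor of $(\C^2)^{\otimes m}$. Given $A_1,\dots,A_m\in M_n(\C)$, define
\[
D:=\sum_{i=1}^m(A_i-I)\otimes X_i,\qquad Vv:=v\otimes e_1^{\otimes m}\quad(v\in\C^n).
\]

\begin{theorem}\label{thm:sufficient}
With this notation,
\begin{equation}\label{eq:corner}
\Sym(A_1,\dots,A_m)=V^*e^DV .
\end{equation}
If $1<r\le2$ and $T_J(r)\ge1$, then~\eqref{eq:main} holds for all Hermitian $A_1,\dots,A_m$ with spectra in $J$.
\end{theorem}

\begin{proof}
The $X_i$ commute and satisfy $X_i^2=0$. Expanding the exponential series therefore gives
\[
e^D=\sum_{U\subseteq\{1,\dots,m\}}\Sym\bigl((A_i-I)_{i\in U}\bigr)\otimes\prod_{i\in U}X_i ,
\]
where an empty symmetrized product is $I$. Since $e_1^*Xe_1=1$, we get $V^*e^DV=\sum_U\Sym((A_i-I)_{i\in U})$. This is~\eqref{eq:corner}, because $\Sym$ is multilinear and is unchanged when an argument equal to $I$ is deleted.

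By homogeneity, it suffices to prove that $\|V^*e^DV\|_{\op}\le1$ when $\sum_i|A_i|^r\le mI$, that is, when
\begin{equation}\label{eq:normalization}
\sum_{i=1}^mc(A_i)\le0 .
\end{equation}
Write $N:=N_{r,J}$ and fix $0<\tau<1$. Since $T_J(r)\ge1$, there is $z_0\in(-1,1)$ with $\int_{-1}^{z_0}dz/N(z)>\tau$. Separation of variables gives a $C^1$ function $z\colon[0,\tau]\to(-1,1)$ with
\begin{equation}\label{eq:riccati}
z'=-N(z),\qquad z(0)=z_0 .
\end{equation}
Consider the positive definite matrix
\[
G(s):=\diag\Bigl(1,\frac{1+z(s)}{1-z(s)}\Bigr).
\]
For $a\in J$, with $b,c$ as in~\eqref{eq:bc}, equation~\eqref{eq:riccati} gives
\begin{equation}\label{eq:lmi}
2cG-G'-b(GX+X^*G)=2\begin{pmatrix}c-b&-\dfrac{bz}{1-z}\\[10pt]-\dfrac{bz}{1-z}&\dfrac{N(z)+(b+c)(1-z^2)}{(1-z)^2}\end{pmatrix}.
\end{equation}
This matrix is positive semidefinite. For $a=1$ this is clear, since $b=c=0$. For $a\ne1$, its first entry is positive and its determinant is
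\[
\frac{4(c-b)\bigl(N(z)-q_{r,a}(z)\bigr)}{(1-z)^2}\ge0 .
\]
By the spectral theorem, it follows that
\[
I\otimes G'+(A_i-I)\otimes(GX+X^*G)\le2c(A_i)\otimes G\qquad(1\le i\le m).
\]
Place the $2\times2$ factor of this inequality in the $i$th position of $(\C^2)^{\otimes m}$, tensor with $G$ in all other positions, and sum over $i$. With $\mathbf G:=I\otimes G^{\otimes m}$, the product rule and~\eqref{eq:normalization} yield
\[
\mathbf G'+\mathbf GD+D^*\mathbf G\le2\Bigl(\sum_{i=1}^mc(A_i)\Bigr)\otimes G^{\otimes m}\le0 .
\]
Thus, for $\psi(s):=e^{sD}Vv$, the function $\psi(s)^*\mathbf G(s)\psi(s)$ is nonincreasing. Since $VV^*\le\mathbf G(s)$ and $V^*\mathbf G(s)V=I$, we obtain
\[
\|V^*e^{\tau D}Vv\|^2\le\psi(\tau)^*\mathbf G(\tau)\psi(\tau)\le\psi(0)^*\mathbf G(0)\psi(0)=\|v\|^2 .
\]
Letting $\tau\to1$ completes the proof.
\end{proof}

Nothing above requires $\C^n$ to be finite-dimensional. Passing to a faithful representation gives the following.

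\begin{corollary}\label{cor:cstar}
If $1<r\le2$ and $T_J(r)\ge1$, then~\eqref{eq:main} holds for self-adjoint elements with spectra in $J$ of any unital $C^*$-algebra.
\end{corollary}

\section{Tensor Power Construction of Counterexamples}\label{sec:counter}

Fix $1<r\le2$ and $J$. Let $K_m$ be the supremum of $\|\Sym(A_1,\dots,A_m)\|_{\op}$ over real symmetric matrices of all sizes with spectra in $J$ and $\sum_i|A_i|^r\le mI$. It is finite, since $\|A_i\|_{\op}\le m^{1/r}$. Appending the identity matrix to a family shows that $K_m\le K_{m+1}$.

\begin{theorem}\label{thm:necessary}
If $T_J(r)<1$, then $\liminf_{m\to\infty}K_m^{1/m}>1$.
\end{theorem}

We first produce a small gain with $2\times2$ matrices, and then amplify it. For real symmetric $2\times2$ matrices $H_1,\dots,H_L$ and $t=(t_1,\dots,t_L)\in\R_+^L$, define
\begin{equation}\label{eq:Gamma}
\Gamma(t):=\sum_{l=1}^Lt_l\,e^{-t_Lc(H_L)}\cdots e^{-t_{l+1}c(H_{l+1})}\,H_l\,e^{-t_lc(H_l)}\cdots e^{-t_1c(H_1)} .
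\end{equation}

\begin{lemma}\label{lem:seed}
If $T_J(r)<1$, there are $L\ge2$ and real symmetric $2\times2$ matrices $H_1,\dots,H_L$ with spectra in $J$ such that $\|\Gamma(\frac1L,\dots,\frac1L)e_1\|>1$.
\end{lemma}

\begin{proof}
Let $H(s)$, $0\le s\le1$, be a bounded piecewise continuous path of real symmetric $2\times2$ matrices. Consider the linear system
\begin{equation}\label{eq:system}
\xi'=b(H)(\xi-\eta)-c(H)\xi,\qquad\eta'=b(H)(\xi-\eta)-c(H)\eta,\qquad\xi(0)=e_1,\quad\eta(0)=0 .
\end{equation}
The vectors $\phi:=\xi-\eta$ and $\chi:=\eta+s\phi$ satisfy
\[
\phi'=-c(H)\phi,\qquad\chi'=H\phi-c(H)\chi,\qquad\phi(0)=e_1,\quad\chi(0)=0,
\]
and $\chi(1)=\xi(1)$. Hence, if $H=H_l$ on $(\frac{l-1}L,\frac lL]$, variation of constants gives $\xi(1)=\Gamma(\frac1L,\dots,\frac1L)e_1$. Any bounded piecewise continuous path is the $L^1$ limit of the step paths with $H_l:=H(l/L)$, and the corresponding solutions converge. It is therefore enough to find such a path, with spectra in $J$, for which $\|\xi(1)\|>1$.

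Exhaust a countable dense subset of $J\setminus\{1\}$ by finite sets containing $0$. By~\eqref{eq:q0} and dominated convergence, one of these sets $J_0$ satisfies
\[
\int_{-1}^1\frac{dz}{N_0(z)}<1,\qquad N_0:=\max_{a\in J_0}q_{r,a}.
\]
The function $N_0$ is continuous and greater than $1$ on all of $\R$. Consequently, the solution of $z'=-N_0(z)$ with $z(0)=1$ exists on an interval $[0,\tau]$ with
\[
\tau<1,\qquad z(\tau)<-1 .
\]
Since $z$ is strictly decreasing and $N_0$ is a maximum of finitely many quadratics, there is a step function $a\colon[0,\tau]\to J_0$ with $z'=-q_{r,a(s)}(z)$. From now on, $b$ and $c$ denote $b(a(s))$ and $c(a(s))$. Define
\[
\mu(s):=\exp\int_0^s\frac{c^2z}{c-b},\qquad x:=\frac{bz\mu}{c-b},\qquad y:=(1-z)\mu,\qquad p(s):=-\int_0^sb\mu .
\]
The functions $\mu,y,p$ are continuous, and $y(0)=p(0)=0$. Away from the jumps of $a$, formula~\eqref{eq:q} gives
\begin{equation}\label{eq:identities}
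\begin{gathered}
p'=-b\mu=b(x-y)-cx,\qquad y'=\Bigl(\frac{c^2z}{c-b}-b-c\Bigr)\mu=b(x-y)-cy,\\
\bigl((z^2-1)\mu^2\bigr)'=-\frac{2b^2z\mu^2}{c-b}=2xp' .
\end{gathered}
\end{equation}

For small $\varepsilon>0$, introduce the unit vector
\[
g:=\varepsilon(x-p)\,e_1+\sqrt{1-\varepsilon^2(x-p)^2}\;e_2 .
\]
Set $H:=I+b\,gg^*$ on $[0,\tau]$ and $H:=I$ on $(\tau,1]$. On the second interval, $\xi$ is constant. On the first, $H$ has spectrum $\{1,a(s)\}\subset J$ and $c(H)=c\,gg^*$. With $\alpha:=g^*\xi$ and $\beta:=g^*\eta$, the system~\eqref{eq:system} becomes
\[
\xi'=\bigl(b(\alpha-\beta)-c\alpha\bigr)g,\qquad\eta'=\bigl(b(\alpha-\beta)-c\beta\bigr)g .
\]
By~\eqref{eq:identities}, the pair $(e_1+\varepsilon pe_2,\ \varepsilon ye_2)$ solves this system up to an error $O(\varepsilon^2)$, and it has the correct initial value. By Gronwall's inequality, it differs from $(\xi,\eta)$ by $O(\varepsilon^2)$, uniformly on $[0,\tau]$. Hence $\alpha=\varepsilon x+O(\varepsilon^2)$ and $\beta=\varepsilon y+O(\varepsilon^2)$, so
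\[
\bigl(\|\xi\|^2\bigr)'=2\alpha\bigl(b(\alpha-\beta)-c\alpha\bigr)=2\varepsilon^2xp'+O(\varepsilon^3).
\]
Integrating and using the last identity in~\eqref{eq:identities}, we find
\[
\|\xi(1)\|^2=1+\varepsilon^2\bigl(z(\tau)^2-1\bigr)\mu(\tau)^2+O(\varepsilon^3).
\]
Since $z(\tau)<-1$, this exceeds $1$ for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Fix $L$ and $H_1,\dots,H_L$ as in Lemma~\ref{lem:seed}. All constants below may depend on these data and on $r$, but not on $m$. Since $K_m$ is nondecreasing, we may restrict attention to even $m$.

\smallskip\noindent\textit{Step 1: An exponentially large matrix.}
Write $|t|:=t_1+\dots+t_L$. By Lemma~\ref{lem:seed} and continuity, there are a unit vector $u\in\R^2$ and $\theta_0>1$ such that $e^{1-|t|}\,u^*\Gamma(t)e_1\ge\theta_0$ near $t=(\frac1L,\dots,\frac1L)$. The number $u^*\Gamma(t)e_1$ is real and $m$ is even, so for some $\kappa>0$,
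\begin{equation}\label{eq:integral}
\int_{\R_+^L}e^{-m|t|}\bigl(u^*\Gamma(t)e_1\bigr)^m\,dt\ge\kappa\,\theta_0^me^{-m}.
\end{equation}

Let $H_{l,i}$ denote $H_l$ acting on the $i$th factor of $(\R^2)^{\otimes m}$, and put
\[
S_l:=\frac1m\sum_{i=1}^m|H_{l,i}|^r,\qquad Z_l:=\Bigl(1-\frac1r\Bigr)I+\frac1rS_l,\qquad Y_{l,i}:=H_{l,i}Z_l^{-1}.
\]
For fixed $l$, all these matrices commute, and the $Y_{l,i}$ have spectra in $J$. We have $\|Z_l^{-1}\|_{\op}\le r/(r-1)$. Young's inequality gives $S_l\le Z_l^r$, whence
\begin{equation}\label{eq:Ybound}
\frac1m\sum_{i=1}^m|Y_{l,i}|^r=S_lZ_l^{-r}\le I .
\end{equation}
For $U\subseteq\{1,\dots,m\}$, write $H_{l,U}:=\prod_{i\in U}H_{l,i}$ and $Y_{l,U}:=\prod_{i\in U}Y_{l,i}$. Since $mZ_l=mI+\sum_ic(H_{l,i})$, expanding the tensor power of~\eqref{eq:Gamma} gives
\[
e^{-m|t|}\,\Gamma(t)^{\otimes m}=\sum_{(U_1,\dots,U_L)}\bigl(t_L^{|U_L|}H_{L,U_L}e^{-mt_LZ_L}\bigr)\cdots\bigl(t_1^{|U_1|}H_{1,U_1}e^{-mt_1Z_1}\bigr).
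\]
The sum runs over ordered partitions of $\{1,\dots,m\}$ into $L$ possibly empty sets. Using $\int_0^\infty s^ke^{-msZ}\,ds=k!\,(mZ)^{-k-1}$, we obtain
\[
\int_{\R_+^L}e^{-m|t|}\,\Gamma(t)^{\otimes m}\,dt=\frac{m!}{m^{m+L}}\,Z_L^{-1}W,
\]
where
\begin{equation}\label{eq:W}
W:=\sum_{(U_1,\dots,U_L)}\frac{|U_1|!\cdots|U_L|!}{m!}\;Y_{L,U_L}\,Z_{L-1}^{-1}\,Y_{L-1,U_{L-1}}\cdots Z_1^{-1}\,Y_{1,U_1}.
\end{equation}
Pair this identity with $u^{\otimes m}$ and $e_1^{\otimes m}$. Since $m!\le m^{m+1}e^{1-m}$, inequality~\eqref{eq:integral} yields, for some $\kappa'>0$,
\begin{equation}\label{eq:Wlower}
\|W\|_{\op}\ge\kappa'\theta_0^m .
\end{equation}

\smallskip\noindent\textit{Step 2: The matrix $W$ as a coefficient.}
We now use $L\times L$ block matrices. Put $Y_i:=Y_{1,i}\oplus\dots\oplus Y_{L,i}$. Let $C$ have the block $Z_l^{-1}$ in position $(l+1,l)$ for $1\le l<L$, and zero blocks elsewhere. For real $\delta$, define
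\[
B_\delta:=I+\sum_{j=1}^{L-1}\delta^j\bigl(C^j+(C^*)^j\bigr),\qquad
\Pi(\delta):=\frac1{m!}\sum_{\sigma\in\mathfrak S_m}B_\delta Y_{\sigma(1)}B_\delta Y_{\sigma(2)}\cdots B_\delta Y_{\sigma(m)}B_\delta .
\]
Then $\Pi$ is a matrix polynomial of degree at most $(L-1)(m+1)$.

We claim that the coefficient of $\delta^{L-1}$ in the $(L,1)$ block of $\Pi(\delta)$ is $W$. Each power of $\delta$ accompanies a change of the block index by one. To pass from $1$ to $L$ with $L-1$ changes, only $C$, and never $C^*$, can be used. Thus, read from right to left, the block indices of the factors $Y_{\sigma(j)}$ form a nondecreasing sequence. For each $\sigma$, every such sequence occurs exactly once. Let $U_l$ be the set of those $i$ for which $Y_i$ is taken in block $l$. The powers of $C$ insert $Z_l^{-1}$ between the factors with block index at most $l$ and those with block index greater than $l$. The resulting term is therefore the product in~\eqref{eq:W}. Each partition arises from exactly $|U_1|!\cdots|U_L|!$ permutations, which proves the claim.

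\smallskip\noindent\textit{Step 3: Comparison with $K_m$.}
Let $m$ be large and $|\delta|\le m^{-4}$. Then $B_\delta$ is positive definite and $\|B_\delta^{1/2}-I\|_{\op}=O(m^{-4})$. The matrices $A_i:=B_\delta^{1/2}Y_iB_\delta^{1/2}$ are real symmetric with spectra in $J$, and
\[
\Pi(\delta)=B_\delta^{1/2}\Sym(A_1,\dots,A_m)B_\delta^{1/2}.
\]
By~\eqref{eq:Ybound}, $\|Y_i\|_{\op}\le m$, so $\|A_i^2-Y_i^2\|_{\op}=O(m^{-2})$. For positive semidefinite $P,Q$ and $0<\gamma\le1$, one has $\|P^\gamma-Q^\gamma\|_{\op}\le\|P-Q\|_{\op}^\gamma$ \cite[Theorem~X.1.1]{Bha97}. Taking $\gamma=r/2$ and using~\eqref{eq:Ybound} again, we get
\[
\frac1m\sum_{i=1}^m|A_i|^r\le\bigl(1+O(m^{-1})\bigr)I .
\]
By homogeneity, $\|\Pi(\delta)\|_{\op}=O(K_m)$, uniformly for $|\delta|\le m^{-4}$.

Markov's inequality~\cite[Theorem~5.1.8]{BE95} states that $\max_{[-h,h]}|f'|\le d^2h^{-1}\max_{[-h,h]}|f|$ for every real polynomial $f$ of degree at most $d$. Apply it $L-1$ times, with $h=m^{-4}$, to $f(\delta):=v^*\Pi(\delta)w$ for real unit vectors $v,w$. By Step~2, this gives
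\[
\|W\|_{\op}=O\bigl(m^{6(L-1)}K_m\bigr).
\]
Together with~\eqref{eq:Wlower}, this shows that $\liminf_mK_m^{1/m}\ge\theta_0>1$.
\end{proof}

\section{Location of the Critical Exponents}\label{sec:critical}

It remains to decide when $T_J(r)\ge1$.

\begin{theorem}\label{thm:scalar}
The function $T_{\R_+}$ is continuous and strictly increasing on $(1,2]$, and
\[
T_{\R_+}(\tfrac32)<1<T_{\R_+}(\tfrac53).
\]
Moreover, $T_\R(2)=1$, and $T_\R(r)<1$ for $1<r<2$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:scalar}, \ref{thm:positive}, and~\ref{thm:hermitian}]
Continuity follows from the continuity of $N_{r,J}$, the bound~\eqref{eq:q0}, and dominated convergence. For fixed $a$, the quantity $c=\int_1^{|a|}x^{r-1}\,dx$ is nondecreasing in $r$. For $c>b$ and $|z|<1$,
\[
\frac{\partial}{\partial c}\Bigl(\frac{c^2z^2}{c-b}-b-c\Bigr)=z^2-1-\frac{b^2z^2}{(c-b)^2}<0 .
\]
Hence $N_{r,\R_+}(z)$ is nonincreasing in $r$. Since $b+c$ increases with $a\ge0$, we have $N_{r,\R_+}(0)=1+1/r$, which is strictly decreasing. By continuity in $z$, it follows that $T_{\R_+}$ is strictly increasing.

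For $r=\frac32$, the bound~\eqref{eq:q0} gives
\[
T_{\R_+}(\tfrac32)\le\int_{-1}^1\frac{3\,dz}{5+4z^2}=\frac3{\sqrt5}\arcsin\frac23<\frac3{\sqrt5}\cdot0.74<1 .
\]

Now let $r=\frac53$ and $N:=N_{r,\R_+}$. Substitute $a=x^3$ with $x\ge0$, and put
\[
f:=1+2x+3x^2,\qquad h:=3x^6+2x^7+x^8,\qquad\lambda:=\tfrac95(1-z^2).
\]
Then
\[
b^2=(x-1)^2(f+2x^3+x^4),\qquad c^2=\tfrac9{25}(x-1)^2(f+4x^3+5x^4+4x^5+h),
\]
and $c-b=\frac15(x-1)^2(2f+3x^3)$. By~\eqref{eq:q}, the inequality $q_{r,a}(z)\le\nu$ is equivalent to
\begin{equation}\label{eq:poly}
(2\nu-5+\lambda)f+\lambda h+(3\nu-10+4\lambda)x^3+4\lambda x^5\ge5(1-\lambda)x^4 .
\end{equation}
The Cauchy--Schwarz inequality gives $fh\ge36x^8$, so $\alpha f+\beta h\ge12\sqrt{\alpha\beta}\,x^4$ for $\alpha,\beta\ge0$. We check~\eqref{eq:poly} at two points.

For $z_1:=\sqrt{3/4}$ and $\nu=2.4$, it reads
\[
0.25f+0.45h-x^3+1.8x^5\ge2.75x^4 .
\]
This holds because $x^3\le\frac14x+x^5\le\frac18f+x^5$ and $\frac18f+0.45h\ge2.8x^4$. For $z_2:=\sqrt{24/25}$ and $\nu=3.4$, it reads
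\[
1.872f+0.072h+0.488x^3+0.288x^5\ge4.64x^4 .
\]
Here the first two terms add up to at least $4.4x^4$, and the last two to at least $0.7x^4$.

Thus $N(0)=1.6$, $N(z_1)\le2.4$, and $N(z_2)\le3.4$. By~\eqref{eq:q}, $N$ is a convex function of $z^2$ and also of $z$. Its mean value is therefore at most $1.6+0.8/3=\frac{28}{15}$ on $[0,z_1]$, and at most $2.9$ on $[z_1,z_2]$. Jensen's inequality yields
\[
T_{\R_+}(\tfrac53)\ge2\Bigl(\frac{15z_1}{28}+\frac{z_2-z_1}{2.9}\Bigr)>2(0.463+0.039)>1 .
\]

For $J=\R$ and $r=2$, we have
\[
q_{2,a}(z)=2-\tfrac12(1-z^2)(a+1)^2,
\]
so $N_{2,\R}=2$ on $(-1,1)$ and $T_\R(2)=1$. For $1<r<2$, we still have $q_{r,-1}\equiv2$, while $q_{r,0}(\pm1)=r/(r-1)>2$. Hence $N_{r,\R}\ge2$, with strict inequality near $\pm1$, and $T_\R(r)<1$. This proves Theorem~\ref{thm:scalar}.

In particular, $r_*$ exists, is unique, and lies in $(\frac32,\frac53)$. Theorem~\ref{thm:sufficient} gives~\eqref{eq:main} for positive semidefinite matrices at $r=r_*$, and for Hermitian matrices at $r=2$. Theorem~\ref{thm:necessary} gives~\eqref{eq:failure} for $1<r<r_*$ and for $1<r<2$, respectively. All other exponents follow because the right-hand side of~\eqref{eq:main} is nondecreasing in $r$.
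\end{proof}

\begin{remark}\label{rem:unequal}
The three-matrix version of~\eqref{eq:bourin},
\[
\Bigl\|\frac16\sum_{\sigma\in\mathfrak S_3}A_{\sigma(1)}^sA_{\sigma(2)}^sA_{\sigma(3)}^{1-2s}\Bigr\|_{\op}\le\Bigl\|\frac{A_1+A_2+A_3}3\Bigr\|_{\op},
\]
is false for small $s>0$. Let $P$ be the orthogonal projection of $\C^3$ onto $(1,1,1)^\perp$, let $Q:=\diag(0,1,1)$, and take
\[
A_1:=\delta P,\qquad A_2:=\diag(0,\delta,3),\qquad A_3:=\diag(3,3,\delta).
\]
Let $s\downarrow0$ and then $\delta\downarrow0$. The right-hand side tends to $1$. The matrix on the left tends to
\[
P\diag(0,0,1)+\tfrac12(PQ+QP)\diag(1,1,0),
\]
which maps $(0,1,-1)$ to $(\frac16,1,-1)$ and so has norm greater than $1$.
\end{remark}

\section{Three-Term Recursion for the Quadratic Mean}\label{sec:quadratic}

Let $A_1,\dots,A_m$ and $S$ be as in Theorem~\ref{thm:quadratic}. Write $\E_k$ for the average over all $k$-element subsets $U$ of $\{1,\dots,m\}$, and define the Hermitian matrices
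\[
\Psi_U:=\Sym\bigl((A_i)_{i\in U}\bigr),\qquad R_k:=\E_k\Psi_U^2\qquad(0\le k\le m).
\]
Thus $R_0=I$, and we put $R_{-1}:=0$. Both parts of Theorem~\ref{thm:quadratic} come from one inequality between consecutive $R_k$.

\begin{theorem}\label{thm:recursion}
For every Hermitian $\Lambda\in M_n(\C)$ and $0\le k<m$,
\begin{equation}\label{eq:recursion}
(m-k)R_{k+1}+k\bigl(R_k\Lambda+\Lambda R_k-\Lambda R_{k-1}\Lambda\bigr)\le m\,\E_k\Psi_US\Psi_U .
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:recursion} and~\ref{thm:quadratic}]
Sorting the products by their first factor gives
\begin{equation}\label{eq:first}
\Psi_U=\frac1{|U|}\sum_{i\in U}A_i\Psi_{U\setminus\{i\}}\qquad(U\ne\emptyset).
\end{equation}
Apply this to sets of size $k+1$. Since $Z\mapsto Z^*Z$ is convex in the Loewner order,
\[
(m-k)R_{k+1}\le\E_k\sum_{i\notin U}\Psi_UA_i^2\Psi_U .
\]
On the other hand, expanding $\E_k\sum_{i\in U}|A_i\Psi_U-\Psi_{U\setminus\{i\}}\Lambda|^2\ge0$ and using~\eqref{eq:first} gives
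\[
k\bigl(R_k\Lambda+\Lambda R_k-\Lambda R_{k-1}\Lambda\bigr)\le\E_k\sum_{i\in U}\Psi_UA_i^2\Psi_U .
\]
The sum of these two inequalities is~\eqref{eq:recursion}.

To prove~\eqref{eq:maclaurin}, we may assume that $\|S\|_{\op}=1$. With $\Lambda=I$, inequality~\eqref{eq:recursion} gives
\[
(m-k)R_{k+1}\le(m-2k)R_k+kR_{k-1}.
\]
By induction, $R_k\le I$ for $k\le\lfloor m/2\rfloor+1$. Now $\Sym_d(A_1,\dots,A_m)$ is the average of $\Psi_U\Psi_{U'}$ over disjoint sets with $|U|=\lceil d/2\rceil$ and $|U'|=\lfloor d/2\rfloor$. For unit vectors $u,v$, the Cauchy--Schwarz inequality gives
\[
|u^*\Sym_d(A_1,\dots,A_m)v|^2\le\bigl(u^*R_{\lceil d/2\rceil}u\bigr)\bigl(v^*R_{\lfloor d/2\rfloor}v\bigr)\le1 .
\]

For~\eqref{eq:frobenius}, we may assume that $S$ is invertible, since every $A_i$ vanishes on $\ker S$. Work in an orthonormal eigenbasis of $S$, with eigenvalues $s_\alpha>0$. For Hermitian $\Psi$ and an integer $j$,
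\begin{equation}\label{eq:chebyshev}
\tr(S^{j+1}\Psi^2)-\tr(S^j\Psi S\Psi)=\frac12\sum_{\alpha,\beta}(s_\alpha^j-s_\beta^j)(s_\alpha-s_\beta)|\Psi_{\alpha\beta}|^2 .
\end{equation}
This is nonnegative for $j\ge0$ and nonpositive for $j=-1$. Put
\[
\rho_k:=\tr(S^{m-k}R_k),\qquad\Delta_k:=\rho_k-\rho_{k-1}.
\]
Take $\Lambda=S$ in~\eqref{eq:recursion}, multiply by $S^{m-k-1}$, and take the trace. By~\eqref{eq:chebyshev}, we obtain $(m-k)\rho_{k+1}+2k\rho_k-k\rho_{k-1}\le m\rho_k$, that is,
\begin{equation}\label{eq:delta}
(m-k)\Delta_{k+1}+k\Delta_k\le0\qquad(0\le k<m).
\end{equation}

Finally, let $U=\{1,\dots,m\}$ and $\Psi:=\Psi_U$. By~\eqref{eq:first},
\[
0\le\frac1m\sum_{i=1}^m\bigl|A_iS^{-1}\Psi-\Psi_{U\setminus\{i\}}\bigr|^2=R_{m-1}-\Psi S^{-1}\Psi .
\]
Together with~\eqref{eq:chebyshev} for $j=-1$, this gives $\rho_m\le\tr(S\Psi S^{-1}\Psi)\le\rho_{m-1}$, so $m\Delta_m\le0$. Add this to all the inequalities~\eqref{eq:delta}. Each $\Delta_k$ with $1\le k\le m$ then has coefficient $m+1$, and hence $\rho_m\le\rho_0$. Since $\rho_m=\|\Psi\|_{\mathrm F}^2$ and $\rho_0=\|S^{m/2}\|_{\mathrm F}^2$, this is~\eqref{eq:frobenius}.
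\end{proof}

\end{document}
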